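\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[margin=1.23in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert^2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tors}{tors}

\begin{document}

\title{Definite fillings of lens spaces via energy on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aceto, McCoy and Park determined the connected sums of lens spaces whose canonical plumbing has the least second Betti number among all smooth negative-definite fillings. The hard part of their theorem is a uniqueness statement for lattice embeddings, which they obtain from a long case analysis completed by computer. We give a short proof by hand. We regard a single coordinate of an embedding as a function of energy at most one on a forest, and we identify it using an inequality between continued fractions.
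\end{abstract}
\maketitle

\section{Introduction}
Donaldson's theorem~\cite{Don} implies that a smooth definite 4-manifold with boundary $S^3$ has diagonalizable intersection form. It is natural to ask which other 3-manifolds control the intersection forms of their definite fillings equally tightly. For connected sums of lens spaces, Aceto, McCoy and Park~\cite{AMP} found the complete answer. The purpose of this article is to give a simpler proof of their theorem.

For coprime $p>q>0$, let $L(p,q)$ denote $-p/q$-surgery on the unknot, and expand
\[
\frac pq=[a_1,\dots,a_n]^-=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_n}}},\qquad a_i\geq 2.
\]
Plumbing a row of disk bundles over spheres with Euler numbers $-a_1,\dots,-a_n$ gives a negative-definite 4-manifold $X(p,q)$ with boundary $L(p,q)$. We write $(a_1,\dots,a_n)$ for its plumbing graph and call such a graph a \emph{chain}. We drop the signs and call the $a_i$ the \emph{weights}. The \emph{canonical plumbing} of $\#_iL(p_i,q_i)$ is $\natural_iX(p_i,q_i)$, and its graph has one chain for each summand.

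\begin{thm}[Aceto--McCoy--Park {\cite[Theorem 1.1]{AMP}}]\label{thm:main}
Let $L=\#_iL(p_i,q_i)$, and let $X_P=\natural_iX(p_i,q_i)$ be its canonical plumbing, with graph $P$. The following conditions are equivalent:
\begin{enumerate}[label=(\roman*),font=\upshape]
\item\label{it:min} $b_2(X)\geq b_2(X_P)$ for all smooth negative-definite fillings $X$ of $L$;
\item\label{it:form} for each smooth negative-definite filling $X$ of $L$ there is an $n\geq 0$ with
\[Q_X\cong Q_{X_P}\oplus\langle-1\rangle^n;\]
\item\label{it:graph} none of the following ten graphs is an induced subgraph of $P$:
\[
\begin{array}{lllll}
(4),&(5,2),&(6,2,2),&(2)\sqcup(2),&(3)\sqcup(2,2),\\[3pt]
(3,3),\quad&(3,2,3),\quad&(3,2,2,3),\quad&(3,5,3,2),\quad&(2,2,3,5);
\end{array}
\]
\item\label{it:sub} none of $X(4,1)$, $X(9,2)$, $X(16,3)$ and $X(64,23)$ embeds smoothly in $X_P$.
\end{enumerate}
\end{thm}

We call the ten graphs \emph{forbidden}, and we say that a disjoint union of chains is \emph{admissible} if it satisfies~\ref{it:graph}.

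\begin{rem}
Our proof leads to the inequality
\begin{equation}\label{eq:main}
a-4>\frac1{x-1}+\frac1{x'},
\end{equation}
where $a$ is the weight of a vertex and $x\leq x'$ are the continued fractions read outwards on its two sides, an empty side counting as $\infty$. The manifolds in~\ref{it:sub} have graphs $(4)$, $(5,2)$, $(6,2,2)$ and $(3,5,3,2)$. At the heaviest vertex of each of these graphs, the two sides of~\eqref{eq:main} are equal.
\end{rem}

\subsection{Comparison with earlier work}
Lisca used lattice embeddings to decide which sums of lens spaces bound rational homology balls~\cite{Lis1,Lis2}, and the proof in~\cite{AMP} belongs to the same tradition. It translates~\ref{it:graph} into six conditions on the dual plumbing graph and studies how the supports of the embedded vertices can overlap. This takes several rounds of case analysis, and the embeddings of six particular lattices are enumerated by computer. Fung and Park~\cite{FP} have since classified the sums for which $b_2$ can drop by at most one, and Fung~\cite{Fung} has treated the symplectic analogue of Theorem~\ref{thm:main}.

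We keep the topological reduction of~\cite{AMP} and replace the lattice analysis. Our argument works with $P$ directly, looks at one coordinate of the embedding at a time, and needs no computer.

Several of the ideas have precedents. Flow lattices of graphs were studied by Bacher, de la Harpe and Nagnibeda~\cite{BHN} and applied to topology by Greene~\cite{Gre}. Viewing the coordinates of an embedding as short vectors of the dual lattice is classical; see Conway--Sloane~\cite{CS} and Plesken~\cite{Ple}. Closest in spirit is the work of Issa and McCoy~\cite[Theorem 6]{IM}, who derive a continued fraction inequality from a single unit vector that pairs with several chains. Our energy estimates are the series and parallel laws for electrical networks~\cite{DS}. Finally, our inductive step deletes a vertex of $P$. This is the counterpart of deleting a chain of twos from the dual graph in~\cite{AMP}, and vertex deletion is also used in~\cite{FP}.

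\subsection{Proof outline for Theorem~\ref{thm:main}}
As in~\cite{AMP}, we prove
\ref{it:form}~$\Rightarrow$~\ref{it:min}~$\Rightarrow$~\ref{it:sub}~$\Rightarrow$~\ref{it:graph}~$\Rightarrow$~\ref{it:form}.
Only the last implication is difficult. Donaldson's theorem reduces it to showing that the lattice of the dual plumbing has only one embedding in $\Z^N$ when $P$ is admissible.

Attach leaves to $P$ until the degree of each vertex equals its weight. The lattice of the dual plumbing is the lattice of integer flows on the resulting forest, and it has an obvious embedding with one coordinate for each edge. A coordinate of an arbitrary embedding gives a function on the forest that is integral on the leaves and has energy at most one. Choose a vertex $v$ with the largest number $m$ of leaves. If the function is not constant on these leaves, then it uses energy at least $1-1/m$ there. For $m\geq3$, what remains is so small that the coordinate must be one of the obvious ones. We split off these coordinates, delete $v$, and apply induction.

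The proof quotes three results, each stated where it is used: Donaldson's theorem, the existence of rational homology balls bounded by $L(n^2,nk-1)$, and Riemenschneider's point rule.

\subsection*{Structure of the article}
Section~\ref{sec:topology} deduces Theorem~\ref{thm:main} from a statement about lattices, Theorem~\ref{thm:technical}. Section~\ref{sec:flows} introduces the forest and draws two numerical consequences from admissibility. Section~\ref{sec:rigid} contains the energy argument and the proof of Theorem~\ref{thm:technical}.

\subsection*{Notation and conventions}
Manifolds are smooth, compact, connected and oriented. We write $Q_X$ for the intersection form on $H_2(X;\Z)/\tors$. The lattice $\Z^N$ carries the standard positive-definite pairing, and embeddings of lattices preserve the pairings. The symbol $2^{[k]}$ stands for $k\geq0$ consecutive entries equal to $2$. A \emph{subchain} of $P$ is a connected subgraph, read in either direction; it is automatically induced. An \emph{end} of $P$ is a vertex with at most one neighbour in $P$.

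\section{Topology and the reduction to lattices}\label{sec:topology}
The arguments in this section follow~\cite[Section 2]{AMP}. We include them so that the proof is complete.

\subsection{Reducing the second Betti number}

\begin{lem}\label{lem:blowdown}
In Theorem~\ref{thm:main}, condition \ref{it:min} implies condition \ref{it:sub}.
\end{lem}
\begin{proof}
For coprime $n>k>0$, the lens space $L(n^2,nk-1)$ bounds a rational homology ball~\cite{CH,Park}. Taking $(n,k)=(2,1)$, $(3,1)$, $(4,1)$, $(8,3)$ gives the boundaries of the four manifolds in~\ref{it:sub}. Suppose that one of these manifolds, $U$, embeds in $X_P$. Push it into the interior and replace it by such a ball to get a filling $X$ of $L$. Since $\partial U$ is a rational homology sphere, the Mayer--Vietoris sequence identifies $H_2(X;\Q)$, with its pairing, with the orthogonal complement of $H_2(U;\Q)$ in $H_2(X_P;\Q)$. So $X$ is negative-definite and $b_2(X)<b_2(X_P)$.
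\end{proof}

\begin{lem}\label{lem:spheres}
In Theorem~\ref{thm:main}, condition \ref{it:sub} implies condition \ref{it:graph}.
\end{lem}
\begin{proof}
Consider two spheres of squares $-a$ and $-b$ in a plumbed configuration. If they meet, orient them to meet positively and smooth the intersection point. This gives a sphere of square $-(a+b-2)$. If they are disjoint, tube them together along an arc whose interior misses the configuration. This gives a sphere of square $-(a+b)$. Neither operation disturbs the intersection points with the other spheres.

Smoothing turns each of $(3,3)$, $(3,2,3)$ and $(3,2,2,3)$ into $(4)$, and it turns $(2,2,3,5)$ into $(2,2,6)$. Tubing turns $(2)\sqcup(2)$ into $(4)$, and $(3)\sqcup(2,2)$ into $(5,2)$. Hence any forbidden induced subgraph yields spheres in $X_P$ plumbed according to $(4)$, $(5,2)$, $(6,2,2)$ or $(3,5,3,2)$. A regular neighbourhood of these spheres is one of the manifolds in~\ref{it:sub}.
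\end{proof}

\subsection{The intersection form of a filling}
The \emph{dual plumbing} $X_P^*=\natural_iX(p_i,p_i-q_i)$ is a simply connected negative-definite filling of $-L$. The rest of the article after this section is a new proof of the following rigidity result of~\cite{AMP}.

\begin{thm}\label{thm:technical}
Let $P$ be admissible. Then any two embeddings of $-Q_{X_P^*}$ in $\Z^N$ differ by an automorphism of $\Z^N$. The orthogonal complement of the image of such an embedding is isomorphic to $-Q_{X_P}\oplus\Z^n$ for some $n\geq0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Comparing ranks gives \ref{it:form}~$\Rightarrow$~\ref{it:min}. By Lemmas~\ref{lem:blowdown} and~\ref{lem:spheres}, it remains to prove \ref{it:graph}~$\Rightarrow$~\ref{it:form}.

Let $X$ be a negative-definite filling of $L$, and put $W=X\cup_LX_P^*$. As $L$ is a rational homology sphere, $H_2(W;\Q)$ is the orthogonal sum of $H_2(X;\Q)$ and $H_2(X_P^*;\Q)$. Thus $W$ is negative-definite, and both $Q_X$ and $Q_{X_P^*}$ embed in $Q_W$. Donaldson's theorem~\cite{Don} says that every smooth closed oriented negative-definite 4-manifold has intersection form $\langle-1\rangle^N$ for some $N$. So $-Q_W\cong\Z^N$.

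Excision, duality and the vanishing of $H_1(X_P^*)$ give an exact sequence
\[
H_2(X)\longrightarrow H_2(W)\longrightarrow H_2(W,X)\cong H^2(X_P^*)\cong\Hom(H_2(X_P^*),\Z),
\]
in which the second map is given by the intersection pairing. Therefore $Q_X$ is the whole orthogonal complement of $Q_{X_P^*}$ in $Q_W$. Theorem~\ref{thm:technical} now gives $Q_X\cong Q_{X_P}\oplus\langle-1\rangle^n$.
\end{proof}

\section{Canonical plumbings and flows}\label{sec:flows}

\begin{defn}
Given a disjoint union of chains $P$, let $T$ be the forest obtained by attaching new vertices of degree one until the degree of each vertex of $P$ equals its weight. We call the new vertices \emph{leaves} and the new edges \emph{legs}. Orient the edges of $T$ arbitrarily, and let $E$ be the set of edges. The \emph{flow lattice} $F\subseteq\Z^E$ consists of the functions $f\colon E\to\Z$ whose inflow equals their outflow at every vertex of $P$. No condition is imposed at the leaves.
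\end{defn}

A vertex of weight $a$ carries at least $a-2$ leaves, and at least $a-1\geq1$ if it is an end of $P$. In each component of $T$ we order the leaves according to the position in the chain of the vertex carrying them, breaking ties arbitrarily. The word \emph{consecutive} refers to this order, so consecutive leaves always lie in the same component. See Figure~\ref{fig:tree}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw (0,0)--(5,0);
\foreach \s/\t/\j in {0/-0.6/0,0/0.6/1,2.5/1.7/2,2.5/2.5/3,2.5/3.3/4,5/4.4/5,5/5.6/6}{
  \draw (\s,0)--(\t,-0.8);
  \draw[fill=white] (\t,-0.8) circle (2pt);
  \node at (\t,-1.15) {$y_{\j}$};}
\foreach \s/\w in {0/3,2.5/5,5/3}{
  \fill (\s,0) circle (2.3pt);
  \node at (\s,0.35) {$\w$};}
\end{tikzpicture}
\caption{The tree $T$ for $P=(3,5,3)$. The distances between consecutive leaves give the dual chain $(2,3,2,2,3,2)$.}
\label{fig:tree}
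\end{figure}

For leaves $y,y'$ in one component, let $\gamma(y,y')\in F$ be the unit flow along the path from $y$ to $y'$. For a real function $h$ on the vertices of $T$, let $dh\in\R^E$ record the increase of $h$ along each oriented edge. Then
\begin{equation}\label{eq:stokes}
dh\cdot\gamma(y,y')=h(y')-h(y).
\end{equation}
Because $T$ is a forest, every element of $\R^E$ has the form $dh$, and $h$ is unique up to a constant on each component.

\subsection{The dual plumbing as a flow lattice}
Let $p/q=[a_1,\dots,a_n]^-$. Draw rows of $a_1-1,\dots,a_n-1$ dots, each row starting below the last dot of the previous one. Riemenschneider's point rule~\cite{Rie} states that if the columns contain $b_1-1,\dots,b_r-1$ dots, then $p/(p-q)=[b_1,\dots,b_r]^-$.

\begin{lem}\label{lem:duality}
The flows $\gamma(y,y')$ between consecutive leaves form a basis of $F$. Moreover, $F\cong-Q_{X_P^*}$, and the orthogonal complement $F^\perp\subseteq\Z^E$ is isomorphic to $-Q_{X_P}$.
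\end{lem}
\begin{proof}
We may assume that $P=(a_1,\dots,a_n)$ is connected, with vertices $v_1,\dots,v_n$. Let $y_0,\dots,y_r$ be the leaves in order, and put $\gamma_j=\gamma(y_{j-1},y_j)$. A flow is determined by the amounts that it delivers to the leaves, and these amounts sum to zero. Hence the $\gamma_j$ form a basis of $F$.

An edge $v_iv_{i+1}$ divides the leaves into a nonempty initial segment and a nonempty final segment, so it lies on exactly one $\gamma_j$. Two of these paths can therefore share only a leg. Thus $\gamma_j\cdot\gamma_{j+1}=-1$, and $\gamma_j\cdot\gamma_k=0$ for $|j-k|>1$. Also $\norm{\gamma_j}$ is the length $b_j$ of the path.

Put a dot in row $i$ and column $j$ whenever $v_i$ lies on $\gamma_j$. Removing $v_i$ divides the leaves into $a_i$ intervals, all of which are singletons except possibly the first and the last. So row $i$ consists of $a_i-1$ adjacent dots. The path through the edge $v_iv_{i+1}$ gives both the last dot of row $i$ and the first dot of row $i+1$. Column $j$ has $b_j-1$ dots, so the point rule gives $F\cong-Q_{X_P^*}$.

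By~\eqref{eq:stokes}, $F^\perp$ consists of the $dh$ for which $h$ is integral and vanishes on the leaves. Taking for $h$ the indicator functions of the $v_i$ gives a basis of $F^\perp$. Its Gram matrix has $a_i$ on the diagonal, $-1$ for adjacent vertices and $0$ elsewhere. This is $-Q_{X_P}$.
\end{proof}

\subsection{Consequences of admissibility}
Every admissible graph $P$ has the following three properties.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} At most two vertices have weight $2$, and if there are two then they are adjacent.
\item\label{A2} If $(a,2^{[k]})$ is a subchain with $a\geq4$ and $k\geq0$, then $a\geq k+5$.
\item\label{A3} There is no subchain $(3,2^{[k]},3)$ with $k\geq0$.
\end{enumerate}
Indeed, \ref{A1} holds because $(2)\sqcup(2)$ is forbidden, and it forces $k\leq2$ in the other two statements. Then \ref{A2} expresses the absence of $(4)$, $(5,2)$ and $(6,2,2)$, and \ref{A3} that of $(3,3)$, $(3,2,3)$ and $(3,2,2,3)$.

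From now on, $m$ denotes the largest number of leaves carried by a vertex of $P$.

\begin{lem}\label{lem:gaps}
If $P$ is admissible and $m\geq3$, then consecutive leaves are at distance at most $m$.
\end{lem}
\begin{proof}
Take consecutive leaves at distance $b\geq4$. The vertices between them form a subchain $(a,2^{[b-3]},a')$, since only the first and the last of them carry leaves. We may assume $a\geq a'$. If $a\geq4$, then \ref{A2} gives $m\geq a-2\geq b$.

Otherwise \ref{A1} and \ref{A3} show that $b=4$ and that the subchain is $(3,2,2)$. Its last vertex carries a leaf, so no vertex of $P$ outside the subchain is adjacent to a vertex of weight $2$. Since $(2)\sqcup(2)$, $(3)\sqcup(2,2)$ and $(4)$ are forbidden, all these outside vertices have weight at least $5$. Now $P\neq(3,2,2)$ because $m\geq3$, so one of the outside vertices is an end of $P$. It carries at least four leaves, and hence $m\geq4=b$.
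\end{proof}

Each vertex $v$ of $P$ has two \emph{arms}. These are the possibly empty parts of its chain on either side of $v$, read away from $v$. The \emph{value} of a chain $(c_1,\dots,c_s)$ is $[c_1,\dots,c_s]^-$, and the empty chain has value $\infty$, with $1/\infty=0$. Every value exceeds $1$, so a chain starting with the weight $c$ has value greater than $c-1$.

\begin{lem}\label{lem:arms}
Let $P$ be admissible, and let $v$ be a vertex of weight $a\geq4$ whose arms have values $x\leq x'$. Then
\[
a-4>\frac1{x-1}+\frac1{x'}.
\]
\end{lem}
\begin{proof}
A subchain that starts with neither $(2)$ nor $(3,2)$ has value greater than $11/4$. Indeed, if it is empty or starts with a weight at least $5$, then its value exceeds $4$. Otherwise it is a $3$ followed by a chain of that kind, and its value exceeds $3-1/4$.

Suppose first that the arm of value $x$ does not start with $(3,2)$. Say it starts with exactly $k\geq0$ twos, and let $z$ be the value of what follows them. Then $z$ and $x'$ both exceed $11/4$. For $k=0$ this holds because $x'\geq x=z$, and for $k\geq1$ it holds because $P$ has no further twos, by~\ref{A1}. Putting a $2$ in front of a chain of value $w$ increases $1/(w-1)$ by one. Together with~\ref{A2}, this gives
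\[
\frac1{x-1}+\frac1{x'}=k+\frac1{z-1}+\frac1{x'}<k+\frac47+\frac4{11}<k+1\leq a-4.
\]

Now suppose that this arm starts with $(3,2)$. Then $x'\geq x>2$, which suffices if $a\geq6$. So let $a=5$. Since $(2,2,3,5)$ is forbidden, the arm does not start with $(3,2,2)$, and hence $x>[3,2,2]^-=7/3$. Since $(5,2)$, $(3,5,3,2)$ and $(4)$ are forbidden, the other arm does not start with $2$, $3$ or $4$, and hence $x'>4$. Therefore $1/(x-1)+1/x'<3/4+1/4=a-4$.
\end{proof}

\section{Rigid flow lattices}\label{sec:rigid}
The \emph{energy} of a function $h$ on a subgraph of $T$ is the sum of $dh(e)^2$ over the edges $e$ of that subgraph. We estimate it using the following case of the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:series}
\alpha s^2+\beta t^2\geq\frac{\alpha\beta}{\alpha+\beta}(s+t)^2\qquad\text{for }\alpha,\beta>0.
\end{equation}

\begin{defn}
A \emph{branch} at a vertex $v$ of $P$ is an edge of $T$ at $v$ together with everything beyond that edge. A branch is either a leg or contains a nonempty arm of $v$. Its \emph{conductance} is $1$ in the first case, and $1-1/x$ in the second, where $x$ is the value of the arm.
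\end{defn}

Each empty arm accounts for one extra leg. So if $v$ has weight $a$ and arms of values $x$ and $x'$, then in every case the $a$ branches at $v$ have conductances
\begin{equation}\label{eq:list}
\underbrace{1,\dots,1}_{a-2},\quad 1-\frac1x,\quad 1-\frac1{x'}.
\end{equation}

\begin{lem}\label{lem:branch}
Suppose that $h$ equals $n$ on all leaves of a branch at $v$ of conductance $C$. Then the energy of $h$ on this branch is at least $C(h(v)-n)^2$.
\end{lem}
\begin{proof}
We induct on the size of the branch, the case of a leg being trivial. Suppose the branch contains an arm of value $x$ whose first vertex $u$ has weight $c$. Write $x=c-1/z$, where $z$ is the value of the rest of the arm. By~\eqref{eq:list}, the branches at $u$ leading away from $v$ have total conductance $(c-2)+(1-1/z)=x-1$. By induction and~\eqref{eq:series}, the energy is at least
\[
(h(v)-h(u))^2+(x-1)(h(u)-n)^2\geq\frac{x-1}{x}(h(v)-n)^2.\qedhere
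\]
\end{proof}

For an edge $e$, let $e^*\colon F\to\Z$ be the linear form $f\mapsto f(e)$. It is nonzero, since $e$ lies on a path between two leaves. The next proposition is the main step of the proof.

\begin{prop}\label{prop:key}
Let $P$ be admissible with $m\geq3$, and let $v$ be a vertex carrying $m$ leaves. Let $\ell\colon F\to\Z$ be a linear form with $\ell(f)^2\leq\norm f$ for all $f\in F$. If $\ell$ is nonzero on the flow between some two leaves at $v$, then $\ell=\pm e^*$ for a leg $e$ at $v$.
\end{prop}
\begin{proof}
By homogeneity and continuity, the bound on $\ell$ holds on the real span of $F$. So $\ell$ is the inner product with a vector $dh\in\R^E$ of length at most one. In other words, $h$ has total energy at most $1$, and by~\eqref{eq:stokes}
\[
\ell(\gamma(y,y'))=h(y')-h(y).
\]
After adding a constant on each component, we may assume that $h$ is integral on the leaves. Put $t=h(v)$.

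\smallskip\noindent
\emph{Step 1: the legs at $v$ have energy at least $1-1/m$.}
The flow between two leaves at $v$ has square $2$, so the values of $h$ at these leaves differ by at most $1$. By hypothesis they are not all equal. After changing the signs of $\ell$ and $h$ if necessary and adding an integer to $h$, we may assume that $r\geq1$ of these values are $1$ and the other $m-r\geq2$ are $0$. By~\eqref{eq:series}, the energy on the legs at $v$ is
\[
(m-r)t^2+r(1-t)^2\geq\frac{r(m-r)}m\geq1-\frac1m.
\]
If the energy equals $1-1/m$, then $t\notin\Z$, since otherwise the left side would be an integer.

\smallskip\noindent
\emph{Step 2: if $y,y'$ are consecutive leaves and neither is at $v$, then $h(y)=h(y')$.}
Suppose not. The path from $y$ to $y'$ misses $v$, because $v$ carries leaves. Its length $b$ is at most $m$ by Lemma~\ref{lem:gaps}. By the Cauchy--Schwarz inequality, its energy is at least $(h(y)-h(y'))^2/b\geq1/m$. As the total energy is at most $1$, equality holds both here and in Step~1, and $dh$ vanishes on all the remaining edges. In particular, $b=m$ and $h$ moves between two adjacent integers in equal steps along the path. So $h$ is not an integer at any interior vertex of the path, nor at $v$.

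Let $P_0$ be the union of the components of $P$ that contain $v$ or meet the path. Since $dh$ vanishes on the remaining edges, $h$ takes no integer value on $P_0$. Hence none of the remaining legs is attached to $P_0$. That is, $P_0$ carries only $y$, $y'$ and the $m$ leaves at $v$. Every end of $P$ carries a leaf, so
\[
P_0=(m)\sqcup(2^{[m-1]})\qquad\text{or}\qquad P_0=(m+1,2^{[k]},3,2^{[m-2]})\ \text{ for some }k\geq0.
\]
By~\ref{A1} and the absence of the weight $4$, this leaves only $(3)\sqcup(2,2)$ and $(5,3,2,2)$. Both are forbidden, which proves Step~2.

\smallskip\noindent
\emph{Step 3: conclusion.}
By Step~2, $h$ is constant on the leaves of each branch at $v$, and on the leaves of each component of $T$ not containing $v$. Divide the branches at $v$ into two classes, according to whether this constant is zero or not. Let $A$ and $B$ be the total conductances of the first and the second class. The first class contains at least two legs, and the second contains at least one. A leg in the first class has energy $t^2$, so $|t|\leq1$. Lemma~\ref{lem:branch} and~\eqref{eq:series} give
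\[
1\geq At^2+B(1-|t|)^2\geq\frac{AB}{A+B},
\]
or equivalently
\begin{equation}\label{eq:AB}
(A-1)(B-1)\leq1.
\end{equation}

Suppose that the second class contains more than one branch. Then $v$ has weight $a\geq4$. Let $x\leq x'$ be the values of its arms, so that $C=1-1/x$ is the least conductance in~\eqref{eq:list}. Each class contains a leg and at least one more branch. Thus $A-1$ and $B-1$ are both at least $C$, and by~\eqref{eq:list} their sum is $C+(a-3-1/x')$. Using Lemma~\ref{lem:arms}, we get
\[
(A-1)(B-1)\geq C\Bigl(a-3-\frac1{x'}\Bigr)>C\Bigl(1+\frac1{x-1}\Bigr)=1.
\]
This contradicts~\eqref{eq:AB}.

So the second class is a single leg $e$. The function $h$ equals $1$ on the leaf of $e$ and $0$ on all other leaves of that component. It follows that $\ell$ agrees with one of $\pm e^*$ on all the flows $\gamma(y,y')$, and these generate $F$.
\end{proof}

\begin{thm}\label{thm:squares}
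Let $P$ be admissible, and let $\ell_1,\dots,\ell_N\colon F\to\Z$ be linear forms such that
\begin{equation}\label{eq:squares}
\sum_{j=1}^N\ell_j(f)^2=\sum_{e\in E}f(e)^2\qquad\text{for all }f\in F.
\end{equation}
Then, up to order and signs, the list $\ell_1,\dots,\ell_N$ consists of the forms $e^*$, one for each $e\in E$, followed by zeros.
\end{thm}
\begin{proof}
We induct on the number of vertices of $P$. The empty graph is trivial.

Suppose that $m\leq2$. Then all weights are at most $4$, and hence equal to $2$ or $3$. By~\ref{A3}, each component contains at most one $3$. No component is $(3)$, which would carry three leaves, so each component contains a $2$. By~\ref{A1}, $P$ is one of $(2)$, $(2,2)$, $(3,2)$ and $(3,2,2)$. The dual chains are $(2)$, $(3)$, $(2,3)$ and $(2,4)$. It is enough to check that for each of these lattices the nonzero coordinates of an embedding are unique up to order and signs. A vector of square at most $3$ has entries in $\{0,\pm1\}$, which settles the first two. For the other two, we may take the first basis vector to be $(1,1,0,\dots,0)$. The first two entries of the second basis vector have sum $-1$, and the sum of their squares is at most $4$. So they are $-1$ and $0$ in some order, and the remaining entries form a vector of square $2$ or $3$. This gives uniqueness.

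Now suppose that $m\geq3$. Choose a vertex $v$ with $m$ legs $e_1,\dots,e_m$. The forms $e_i^*$ are distinct up to sign, as one sees by evaluating them on the flows between leaves at $v$. Let $n_i$ be the number of indices $j$ with $\ell_j=\pm e_i^*$. By~\eqref{eq:squares}, each $\ell_j$ satisfies the bound in Proposition~\ref{prop:key}. Hence every $\ell_j$ not counted by some $n_i$ vanishes on the flows between leaves at $v$. Evaluating~\eqref{eq:squares} on these flows gives $n_i+n_k=2$ whenever $i\neq k$. Since $m\geq3$, every $n_i$ equals $1$. We may therefore assume that $\ell_i=e_i^*$ for $i\leq m$, and then
\begin{equation}\label{eq:rest}
\sum_{j>m}\ell_j(f)^2=\sum_{e\in E'}f(e)^2,\qquad\text{where }E'=E\smallsetminus\{e_1,\dots,e_m\}.
\end{equation}

Let $P'$ be obtained from $P$ by deleting $v$. It is an induced subgraph of $P$, so it is admissible. Its forest is obtained from $T$ by removing $v$ with its legs and leaves, and ending each other edge at $v$ with a new leaf. This forest has edge set $E'$. Let $F'\subseteq\Z^{E'}$ be its flow lattice. The restriction map $F\to F'$ is onto, because the value on $e_1$ can be chosen to balance the flow at $v$. By~\eqref{eq:rest}, the forms $\ell_j$ with $j>m$ vanish on its kernel. They therefore descend to integral forms on $F'$ that satisfy~\eqref{eq:squares} for $P'$. By induction, up to order and signs they are the $e^*$ with $e\in E'$, followed by zeros.
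\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Identify $-Q_{X_P^*}$ with $F$ using Lemma~\ref{lem:duality}. The coordinates of any embedding $F\to\Z^N$ satisfy~\eqref{eq:squares}. By Theorem~\ref{thm:squares}, an automorphism of $\Z^N$ turns the embedding into the inclusion $F\subseteq\Z^E\subseteq\Z^E\oplus\Z^n$, where $n=N-|E|$. The orthogonal complement of $F$ there is $F^\perp\oplus\Z^n$, which is isomorphic to $-Q_{X_P}\oplus\Z^n$ by Lemma~\ref{lem:duality}.
\end{proof}

\end{document}
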